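\documentclass[a4paper,12pt]{article}

\usepackage[top=3.0cm,bottom=3.0cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\newtheorem{claim}[lem]{\indent Claim}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Equating many degrees of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $k^{O(\log k)}$ vertex deletions suffice to produce $k$ vertices of equal degree in any graph whose order exceeds a threshold of the same form. This replaces the bound $(8k)^k$ of Caro, Shapira and Yuster [Electron. J. Combin. 21 (2014) P1.24] by a quasipolynomial one. We also show that $\Omega(k^2)$ deletions may be needed, and that exponentially many may be needed if edges of weight $2$ are allowed.
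\end{abstract}

\section{Introduction}\label{Intro}
Graphs in this paper are finite and simple, except where edge weights are mentioned. The largest number of vertices of a graph $G$ that share a degree is called the \emph{repetition number} of $G$ and is written $\mathrm{rep}(G)$; see Caro and West \cite{CW}. This number can be $2$ in arbitrarily large graphs, but it can be raised by removing a few vertices. Following Caro, Shapira and Yuster \cite{CSY}, we write $C(k)$ for the smallest $C$ such that every graph on $n$ vertices has an induced subgraph $H$ of order at least $n-C$ with $\mathrm{rep}(H)\ge\min\{k,n-C\}$. They proved that $\Omega(k\log k)\le C(k)\le(8k)^k$ and raised two problems. One was to find $C(3)$. After work of Kogan and of Sun, Hou and Zeng (see \cite{LZ}), it was settled by Liu and Zeng \cite{LZ}, who showed that $C(3)=3$. The other concerns general $k$.

\begin{prob}[Caro, Shapira and Yuster \cite{CSY}]\label{Prob}
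Close the exponential gap between the upper and lower bounds on $C(k)$.
\end{prob}

Caro and Yuster \cite{CY} later studied the largest order $g(k)$ of a graph in which no induced subgraph has $k$ vertices of equal degree. They proved that $g(k)=\Omega(k^{3/2}/\sqrt{\log k})$. This bound carries over to $C(k)$, because $C(k)\ge g(k)-k+1$. Their upper bound on $g(k)$ is the diagonal Ramsey number. As far as we know, the bound $(8k)^k$ has not been improved, and no subexponential bound was known even for $g(k)$, where the number of deletions is unrestricted. Our main result is a quasipolynomial bound for both functions.

\begin{thm}\label{Upper}
Let $k\ge3$ and $M=(18k^2)^{363\lceil\log_2k\rceil}$. Every graph of order at least $M$ has a set of at most $M^6$ vertices whose removal leaves $k$ vertices of equal degree. In particular, $g(k)<M$ and
\[
C(k)\le M^6=k^{O(\log k)}.
\]
\end{thm}

The constants are not optimized, and the gain over $(8k)^k$ is for large $k$. The proof in \cite{CSY} also bounds the analogous quantity $C(k,q)$ for complete graphs with edge weights in $\{0,\ldots,q\}$, where the degree of a vertex is the total weight of its edges; thus $C(k)=C(k,1)$. Our second result improves the lower bound on $C(k)$, and shows that no argument which covers the case $q=2$ can give a subexponential upper bound.

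\begin{thm}\label{Lower}
For every $k\ge6$,
\[
C(k)\ge\binom{\lceil k/4\rceil}{2}\qquad\text{and}\qquad C(k,2)\ge2^{\lceil (k-1)/4\rceil-1}-1.
\]
\end{thm}

As in \cite{CSY}, the proof of Theorem \ref{Upper} starts from many vertices of nearly equal degree and encodes the other vertices as vectors. Instead of applying Ramsey's theorem, we distinguish two cases according to the rank of the resulting matrix. If the rank is low, a zero-sum argument modulo a prime concentrates the degrees. If it is high, we find $k$ vertices whose degree differences can be adjusted freely at small cost.

\medskip
\noindent\textbf{Notation}. The graph under discussion is $G$, and $V=V(G)$. We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$, and $d_Z(v)=|N(v)\cap Z|$. The submatrix of the adjacency matrix with rows $B$ and columns $Z$ is $A[B,Z]$; the sets $B$ and $Z$ may intersect. Ranks are over $\mathbb R$ unless stated otherwise. For $x\colon V\to\mathbb R$, put
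\[
x(S)=\sum_{w\in S}x(w)\qquad\text{and}\qquad d^x(v)=d(v)-x(N(v)).
\]
Thus $d^x(v)$ is the degree left when a fraction $x(w)$ of each vertex $w$ is deleted. We write $\one_S$ for the indicator function of $S$, and $\osc_Kf=\max_Kf-\min_Kf$. A vertex $w$, possibly in $K$, is \emph{complete} to $K$ if $K\subseteq N(w)$ and \emph{anticomplete} to $K$ if $K\cap N(w)=\emptyset$. Otherwise $w$ \emph{splits} $K$, and $\Sp(K)$ is the set of vertices that split $K$.

\section{Robust sets and related lemmas}\label{Robust}
In this section and the next, fix $k\ge3$ and put
\[
r=18k^2,\quad \eps=r^{-6},\quad Q=r^{60},\quad P=Q^3,\quad J=\lceil\log_2k\rceil,\quad M=r^{363J}.
\]
Note that $r\ge162$, $k\le 2^J<2k$ and $4^J<r$. Let $c(G)$ be the least number of vertices whose removal from $G$ leaves $k$ vertices of equal degree, with $c(G)=\infty$ if this is impossible.

Let $h\ge0$ be real. Call $B\subseteq V$ \emph{$h$-robust on $Z$} if every nontrivial linear combination of the rows of $A[B,Z]$ has more than $h$ nonzero entries. Equivalently, the rows remain linearly independent whenever at most $h$ columns are removed. This property passes to subsets of $B$. A vector is \emph{$h$-close} to a subspace if it differs from some vector of the subspace in at most $h$ entries.

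We need the following zero-sum theorem.

\begin{lem}[Olson \cite{Ols}]\label{Olson}
Let $p$ be a prime. Any sequence of more than $t(p-1)$ elements of $\mathbb F_p^t$ has a nonempty subsequence with sum zero.
\end{lem}

The next two lemmas deal with matrices of low rank.

\begin{lem}\label{Maximal}
Let $I$ be a maximal subset of $B$ that is $h$-robust on $Z$. Then every row of $A[B,Z]$ is $h$-close to the row space of $A[I,Z]$. Hence $\rank A[B,Z\setminus D]\le|I|$ for some $D\subseteq Z$ with $|D|\le h|B|$.
\end{lem}
\begin{proof}[\bf Proof]
For $v\in B\setminus I$, some nontrivial combination of the rows indexed by $I\cup\{v\}$ has at most $h$ nonzero entries. The coefficient of row $v$ is nonzero since $I$ is $h$-robust, and the first assertion follows. For the second, let $D$ be the union of the supports of these combinations.
\end{proof}

\begin{lem}\label{Modular}
Let $p$ be a prime, and suppose that all rows of $A[B,Z]$ are $h$-close to one subspace of dimension at most $t$. Then there is $D\subseteq Z$ with $|D|\le2t^2h+tp$ such that $d_{Z\setminus D}(v)$ is within $h$ of a multiple of $p$ for every $v\in B$.
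\end{lem}
\begin{proof}[\bf Proof]
Let $F$ be a real matrix of rank at most $t$ that differs from $A[B,Z]$ in at most $h$ entries of each row. The matrix with entries $F_{vw}^2-F_{vw}$ has rank at most $t^2+t\le2t^2$, and each of its rows has at most $h$ nonzero entries. By choosing a basis among its rows, we see that it vanishes outside a set $D_1$ of at most $2t^2h$ columns.

The restriction of $F$ to $Z\setminus D_1$ is therefore a $0/1$ matrix. All its minors of order $t+1$ vanish, so its rank over $\mathbb F_p$ is at most $t$. Take a maximal set $Z'\subseteq Z\setminus D_1$ of columns of $F$ with sum zero modulo $p$. By Lemma \ref{Olson}, it omits at most $tp$ elements of $Z\setminus D_1$. Since $d_{Z'}(v)$ is within $h$ of $\sum_{w\in Z'}F_{vw}$, we may take $D=Z\setminus Z'$.
\end{proof}

On a robust set, nearly equal fractional degrees can be turned into equal degrees. We use two standard devices, the choice of vectors of maximal volume and the rounding of a basic solution of a linear program.

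\begin{lem}\label{Correct}
Let $h\ge r^6$, and let $R$ be a set of $r$ vertices that is $h$-robust on $Z$. Suppose that $x\colon V\to[0,1]$ satisfies $1/4\le x\le3/4$ on $Z$ and $\osc_Rd^x\le h/r^5$. Then $c(G)\le2x(V)+r$.
\end{lem}
\begin{proof}[\bf Proof]
Put $s=r/2=9k^2$ and $m=\lfloor h/(2r)\rfloor+1$. As $mr\le h$, we can greedily choose disjoint $r$-sets $Z_1,\ldots,Z_m\subseteq Z\setminus R$ such that each $A_i=A[R,Z_i]$ is nonsingular. Let $Z^*$ be their union, and let $a_v$ ($v\in R$) be the rows of $m^{-1/2}A[R,Z^*]$. Then $\|a_v\|^2\le r$, and the Gram matrix of these vectors is $\Sigma=\frac1m\sum_iA_iA_i^{T}$. Each $\det(A_iA_i^T)$ is a positive integer, and $\log\det$ is concave on positive definite matrices. Hence $\det\Sigma\ge1$.

Choose an $s$-set $K\subseteq R$ for which the principal submatrix $\Sigma_K$ has the largest determinant. Fix $v\in K$, and let $\rho$ be the distance from $a_v$ to the span of $\{a_u:u\in K\setminus\{v\}\}$. By the choice of $K$, every $a_u$ with $u\in R\setminus K$ is at distance at most $\rho$ from this span. Gram--Schmidt orthogonalization, started with $K\setminus\{v\}$, gives
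\[
1\le\det\Sigma\le r^{s-1}\rho^{2(s+1)}.
\]
Thus $(\Sigma_K^{-1})_{vv}=\rho^{-2}\le r$. Since $\Sigma_K^{-1}$ is positive definite, all its entries have absolute value at most $r$.

Let $x'$ be $0$ on $R$ and equal to $x$ elsewhere. For $v\in K$ put $b_v=d^{x'}(v)-\min_Kd^{x'}$, so that $0\le b_v\le h/r^5+r\le2h/r^5$. Define $y=\frac1mA[K,Z^*]^T\Sigma_K^{-1}b$ on $Z^*$, and $y=0$ elsewhere. Then $y(N(v))=b_v$ for $v\in K$, and
\[
\|y\|_\infty\le\frac{2r}{h}\cdot s^2r\cdot\frac{2h}{r^5}=\frac1r<\frac14.
\]
So $x''=x'+y$ takes values in $[0,1]$, vanishes on $K$ and satisfies $x''\le2x$. Moreover, $d^{x''}$ is constant on $K$.

Consider the polytope of all $f\colon V\to[0,1]$ that vanish on $K$ and satisfy $d^f=d^{x''}$ on $K$. Let $f$ be an extreme point minimizing $f(V)$. Then $f(V)\le2x(V)$, and at most $s$ values of $f$ are not integers. Delete each vertex $w$ independently with probability $f(w)$. This removes at most $2x(V)+s$ vertices, none of them in $K$. The resulting degrees of the vertices of $K$ have a common mean, and variance at most $s/4$. By Chebyshev's inequality, each is at distance less than $3k$ from the mean with probability at least $3/4$. So in some outcome, at least $27k^2/4$ vertices have their degrees among at most $6k$ integers, and $k$ of them have equal degree.
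\end{proof}

A probability measure $\mu$ on $V$ is \emph{$L$-spread} if $\mu(w)\le1/L$ for all $w\in V$. A set of vertices is \emph{$\mu$-separated} if $\mu(N(u)\triangle N(v))\ge\eps$ for all distinct $u,v$ in it. We record two simple facts.
\begin{itemize}
\item[(F1)] A $\mu$-separated set of size $P$ has a subset $B$ of size $Q$ on which the numbers $\mu(N(v))$ differ by at most $Q^{-2}$.
\item[(F2)] A set with no $\mu$-separated subset of size $P$ has a partition into fewer than $P$ parts, called \emph{clusters}, such that $\mu(\Sp(K))\le2\eps(|K|-1)$ for every nonempty subset $K$ of a cluster.
\end{itemize}
Fact (F1) follows from the pigeonhole principle. For (F2), take a maximal $\mu$-separated subset, and assign each vertex $v$ to a member $u$ of it with $\mu(N(u)\triangle N(v))<\eps$. Then use the triangle inequality and the identity $\Sp(K)=\bigcup_{v\in K}(N(v)\triangle N(v_0))$, valid for any $v_0\in K$. Partitions of this kind are familiar from the study of graphs of bounded VC-dimension; see \cite{FPS}.

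We now come to our main lemma. A large separated set allows us to perturb degrees at random. Either some perturbation makes Lemma \ref{Correct} applicable, or the degrees into a given set $Z$ can be concentrated in a few short intervals.

\begin{lem}\label{Main-Lem}
Let $Z\subseteq V$ have size $z\ge Q$, let $\mu$ be a $Q^2z$-spread measure, and let $B$ be a $\mu$-separated set of size $Q$. Put $\omega=\frac14(Q^2z\mu+\one_Z)$, so that $0\le\omega\le1/2$. Suppose that $x_0\colon V\to[0,1]$ satisfies
\[
\omega\le x_0\le1-\omega,\qquad\osc_Bd^{x_0}\le z,\qquad c(G)>4x_0(V)+r.
\]
Then there are $B'\subseteq B$ and $D\subseteq Z$ with $|B'|\ge Q/2$ and $|D|\le z/8$ such that the numbers $d_{Z\setminus D}(v)$, $v\in B'$, are covered by $2r^{11}$ intervals of length $2zr^{-23}$.
\end{lem}
\begin{proof}[\bf Proof]
Put $\delta=r^{-30}$, $h=zr^{-24}$ and $\eta=\eps/4$. Let $\Sigma=A[B,V]\operatorname{diag}(\mu)A[B,V]^T$, so that $\Sigma_{uv}=\mu(N(u)\cap N(v))$. Let $\gamma$ be a standard Gaussian vector in $\mathbb R^B$, and let $\tau$ be uniform on $[-4,4]$ and independent of $\gamma$. Define
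\[
\xi=\Sigma(\Sigma+\eta I)^{-1/2}\gamma\qquad\text{and}\qquad b_v=\frac{d^{x_0}(v)-\min_Bd^{x_0}}{z}\in[0,1]\quad(v\in B).
\]
Let $R=\{v\in B:|b_v-\xi_v-\tau|\le\delta\}$ if $\|\gamma\|\le2\sqrt Q$, and let $R=\emptyset$ otherwise.

\begin{claim}\label{NoRobust}
The set $R$ never contains $r$ vertices that form an $h$-robust set on $Z$.
\end{claim}
\begin{proof}
We may assume that $\|\gamma\|\le2\sqrt Q$. The vector $\phi=A[B,V]^T(\Sigma+\eta I)^{-1/2}\gamma$ satisfies
\[
\|\phi\|_\infty\le\sqrt Q\,\eta^{-1/2}\|\gamma\|\le4r^3Q\le Q^2/4.
\]
Put $x(w)=x_0(w)+z\mu(w)\phi(w)$. Then $|x-x_0|\le\omega-\frac14\one_Z$, so $\frac14\one_Z\le x\le1-\frac14\one_Z$ and $x\le2x_0$. For $v\in B$ we have $d^x(v)=d^{x_0}(v)-z\xi_v$. Hence the values of $d^x$ on $R$ differ by at most $2\delta z\le h/r^5$. As $h\ge r^6$, an $h$-robust $r$-subset of $R$ would give $c(G)\le4x_0(V)+r$ by Lemma \ref{Correct}, a contradiction.
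\end{proof}

\begin{claim}\label{Meet}
Let $R'$ be an independent copy of $R$, and let $T\subseteq B$ with $|T|\ge Q/2$. Then $\Pr(R\cap R'\cap T\ne\emptyset)\ge r^{-8}$.
\end{claim}
\begin{proof}
For $\lambda\ge0$ we have $\lambda-\eta\le\lambda^2/(\lambda+\eta)\le\lambda$. So the covariance matrix $\Sigma^2(\Sigma+\eta I)^{-1}$ of $\xi$ lies between $\Sigma-\eta I$ and $\Sigma$ in the semidefinite order. For distinct $u,v\in B$ this gives
\[
\operatorname{Var}\xi_v\le1\qquad\text{and}\qquad\operatorname{Var}(\xi_u-\xi_v)\ge\mu(N(u)\triangle N(v))-2\eta\ge\eps/2.
\]
Each of the events $|\xi_v|>2$ and $\|\gamma\|>2\sqrt Q$ has probability at most $1/4$. Given any $\gamma$ for which neither occurs, $v\in R$ with probability $\delta/4$. Thus $\Pr(v\in R)\ge\delta/8$.

If $u,v\in R$, then $\xi_u-\xi_v$ lies in a fixed interval of length $4\delta$, and $\tau$ lies in an interval of length $2\delta$ determined by $\gamma$. The density of the Gaussian variable $\xi_u-\xi_v$ is at most $(\pi\eps)^{-1/2}\le r^3$. Thus $\Pr(u,v\in R)\le r^3\delta^2$.

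Let $X=|R\cap R'\cap T|$. Since $Q\delta^2=1$, we obtain $\E X\ge|T|\delta^2/64\ge1/128$ and
\[
\E X^2\le\E X+r^6|T|^2\delta^4\le(128+4096r^6)(\E X)^2\le r^8(\E X)^2.
\]
The claim follows from $\Pr(X>0)\ge(\E X)^2/\E X^2$.
\end{proof}

Write $a_v$ for the row of $A[B,Z]$ indexed by $v$.

\begin{claim}\label{Global}
At least $Q/2$ of the rows $a_v$ are $rh$-close to one subspace of dimension at most $r^{10}$.
\end{claim}
\begin{proof}
Suppose not. By Claim \ref{NoRobust} and Lemma \ref{Maximal}, for each possible value of $R$ we can fix a subspace $E(R)$ of dimension less than $r$ to which every $a_v$ with $v\in R$ is $h$-close. Let $R_0,R_1,\ldots,R_{r^9}$ be independent copies of $R$. For $1\le i\le r^9$, put
\[
E_i=\sum_{1\le j<i}E(R_j)\qquad\text{and}\qquad T_i=\{v\in B:a_v\text{ is not $rh$-close to }E_i\}.
\]
Then $\dim E_i\le r^{10}$, so $|T_i|\ge Q/2$. Also, $T_i$ is independent of $(R_0,R_i)$. By Claim \ref{Meet}, the expected number of $i$ with $R_0\cap R_i\cap T_i\ne\emptyset$ is at least $r$. Fix an outcome with indices $i_1<\cdots<i_r$ and vertices $v_j\in R_0\cap R_{i_j}\cap T_{i_j}$.

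For $\ell<j$, the row $a_{v_\ell}$ is $h$-close to $E_{i_j}$, whereas $a_{v_j}$ is not $rh$-close to it. In particular, $v_1,\ldots,v_r$ are distinct. They lie in $R_0$, so by Claim \ref{NoRobust} some nontrivial combination of their rows has at most $h$ nonzero entries. Let $a_{v_j}$ be the last row with a nonzero coefficient. Solving for $a_{v_j}$ shows that it is $(h+(j-1)h)$-close to $E_{i_j}$, a contradiction.
\end{proof}

Let $B'$ index the rows given by Claim \ref{Global}. By Bertrand's postulate, there is a prime $p$ with $zr^{-11}\le p\le2zr^{-11}$. Lemma \ref{Modular} gives $D\subseteq Z$ with
\[
|D|\le2r^{20}\cdot rh+r^{10}p\le2zr^{-3}+2zr^{-1}\le z/8
\]
such that each $d_{Z\setminus D}(v)$ with $v\in B'$ is within $rh=zr^{-23}$ of a multiple of $p$. These degrees lie in $[0,z]$ and $rh<p$, so at most $z/p+2\le2r^{11}$ multiples occur. This proves Lemma \ref{Main-Lem}.
\end{proof}

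\section{Proof of Theorem \ref{Upper}}
We apply Lemma \ref{Main-Lem} twice. The first application bounds $g(k)$. It ends with the construction of a large cograph, a method that goes back to Erd\H{o}s and Hajnal \cite{EH}. A \emph{cograph} is a graph built from single vertices by disjoint unions and complete joins. Cographs are perfect, so a cograph of order at least $k^2$ has a clique or an independent set of size $k$.

\begin{lem}\label{Finite}
If $|V|\ge M$, then $c(G)<\infty$.
\end{lem}
\begin{proof}[\bf Proof]
Suppose that $c(G)=\infty$. Then $c(H)=\infty$ for every induced subgraph $H$ of $G$.

\begin{claim}\label{Cluster1}
Let $H$ be an induced subgraph of order at least $P$, and let $\mu$ be uniform on $V(H)$. Then $H$ has no $\mu$-separated set of size $P$.
\end{claim}
\begin{proof}
Otherwise, take $B$ as in (F1). We apply Lemma \ref{Main-Lem} to $H$ with $Z=B$, $z=Q$ and $x_0=1-\omega$. This is allowed because $\mu$ is $Q^3$-spread and the numbers $d^{x_0}(v)=\frac14(Q^3\mu(N(v))+d_B(v))$, $v\in B$, differ by at most $Q/2$. Let $B'$ and $D$ be the resulting sets. Then $|B'\setminus D|\ge3Q/8$, and the degrees of these vertices in $H[B\setminus D]$ take at most $2r^{11}\cdot3Qr^{-23}$ values. Some value is taken at least $r^{12}/16\ge k$ times, a contradiction.
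\end{proof}

We show by induction that, for $0\le j\le2J$, every set $U\subseteq V$ with $|U|\ge P^j$ contains $2^j$ vertices inducing a cograph. This is trivial for $j=0$. For $j\ge1$, apply Claim \ref{Cluster1} and (F2) to $G[U]$. Some cluster has at least $P^{j-1}$ vertices, so it contains a set $K_1$ of size $2^{j-1}<r$ inducing a cograph. At most $2\eps r|U|+r\le|U|/2$ vertices of $U$ split $K_1$ or belong to it. Hence there are at least $|U|/4\ge P^{j-1}$ vertices of $U\setminus K_1$ that are all complete or all anticomplete to $K_1$. Among them is a set $K_2$ of size $2^{j-1}$ inducing a cograph, and $K_1\cup K_2$ is the required set.

Since $M\ge P^{2J}$, the graph $G$ has an induced cograph of order $4^J\ge k^2$. So it has a clique or an independent set of size $k$, contrary to $c(G)=\infty$.
\end{proof}

The second application handles the case of high rank.

\begin{lem}\label{High}
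Let $\Delta\ge8$ be an integer. Suppose that $U\subseteq V$ is $r^{193}\Delta$-robust on $V$, with $|U|\ge M$ and $\osc_Ud\le\Delta$. Then $c(G)\le2r^{186}\Delta$.
\end{lem}
\begin{proof}[\bf Proof]
Put $\lambda=r^6\Delta$, $L=Q^3\lambda=r^{186}\Delta$ and $L'=r^6L$, and suppose that $c(G)>2L$. Robustness gives $|N(u)\triangle N(v)|>rL'$ for distinct $u,v\in U$. Since $|d(u)-d(v)|\le\Delta$, it follows that
\begin{align}\label{Antichain}
|N(u)\setminus N(v)|\ge(rL'-\Delta)/2\ge4L'.
\end{align}

\begin{claim}\label{Cluster2}
For every $L$-spread measure $\mu$, the set $U$ has no $\mu$-separated subset of size $P$.
\end{claim}
\begin{proof}
Otherwise, take $B\subseteq U$ as in (F1). By robustness, there are disjoint $Q$-sets $Z_1,\ldots,Z_\lambda\subseteq V$ with every $A[B,Z_i]$ nonsingular. Let $Z$ be their union, so that $z=\lambda Q$ and $Q^2z=L$. With $x_0=\omega=\frac14(L\mu+\one_Z)$ we have
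\[
\osc_Bd^{x_0}\le\Delta+z/4+z/4\le z\qquad\text{and}\qquad4x_0(V)+r=L+z+r\le2L.
\]
So Lemma \ref{Main-Lem} applies and gives sets $B'$ and $D$. Put $Z'=Z\setminus D$, and let $I$ be a maximal subset of $B'$ that is $(\lambda/8)$-robust on $Z'$.

By Lemma \ref{Maximal}, there is a set $D'$ of size at most $z/8$ with $\rank A[B',Z'\setminus D']\le|I|$. Some $Z_i$ contains at most $Q/4$ elements of $D\cup D'$, and $A[B',Z_i]$ has rank $|B'|\ge Q/2$. Therefore $|I|\ge Q/4$.

Since $2zr^{-23}=2Qr^{-17}\Delta$, the numbers $d_{Z'}(v)$, $v\in I$, are covered by $4Qr^{-6}$ intervals of length $\Delta$. As $r^6/16\ge r$, there is an $r$-set $R\subseteq I$ with $\osc_Rd_{Z'}\le\Delta$. For $x=\frac14\one_{Z'}$ we get $\osc_Rd^x\le2\Delta\le(\lambda/8)/r^5$. Lemma \ref{Correct} with $h=\lambda/8$ now gives $c(G)\le z/2+r\le2L$, a contradiction.
\end{proof}

For $F\subseteq K\subseteq U$, let $\Gamma(K,F)=\{w\in V:N(w)\cap K=F\}$. For $0\le j\le J$, call $K$ \emph{$j$-adjustable} if $|K|=2^j$ and there is a family $\mathcal F$ of at most $2^{j+1}-2$ subsets of $K$ with the following properties:
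\begin{itemize}
\item[(A1)] $|\Gamma(K,F)|\ge4^{J-j}L$ for every $F\in\mathcal F$;
\item[(A2)] for every $b\colon K\to\mathbb Z$, there are nonnegative integers $n_F$ ($F\in\mathcal F$) with sum at most $(4^j-1)\osc_Kb$ such that $b-\sum_Fn_F\one_F$ is constant on $K$.
\end{itemize}
For each adjustable set $K$, fix one such family $\mathcal F(K)$. Note that the bound in (A1) is less than $rL$. Our aim is to find a $J$-adjustable set.

\begin{claim}\label{Pair}
Let $1\le j\le J$, and let $B\subseteq U$ with $|B|\ge r$ contain no $j$-adjustable set. Then there are $B_1,B_2\subseteq B$, each of size at least $|B|/(r^3P)$, with the following property. Any nonempty sets $K_1\subseteq B_1$ and $K_2\subseteq B_2$ of size at most $k$ are disjoint and satisfy $|\Gamma(K_1\cup K_2,K_i)|\ge rL$ for $i=1,2$.
\end{claim}
\begin{proof}
Put $\theta=r^{-2}$. Say that $w,w'\in V$ \emph{cross} if each of $N(w)\setminus N(w')$ and $N(w')\setminus N(w)$ contains at least $\theta|B|$ vertices of $B$.

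Suppose first that there are $L'$ disjoint crossing pairs $(w_\ell,w'_\ell)$. Let $\mu$ be uniform on these $2L'$ vertices, and partition $B$ into clusters by Claim \ref{Cluster2} and (F2). The clusters of size less than $\theta|B|/(2P)$ cover at most $\theta|B|/2$ vertices. Let $B^*$ be the union of the other clusters. For each $\ell$, at least $\theta^2|B|^2/4$ pairs $(v_1,v_2)\in B^*\times B^*$ satisfy
\[
v_1\in N(w_\ell)\setminus N(w'_\ell)\qquad\text{and}\qquad v_2\in N(w'_\ell)\setminus N(w_\ell).
\]
So some pair $(v_1,v_2)$ does this for at least $\theta^2L'/4=r^2L/4$ indices $\ell$. Let $B_i$ be the cluster of $v_i$; it has the required size. Given $K_1$ and $K_2$, by (F2) at most $2\cdot2\eps k\cdot2L'=8kL$ of the $2L'$ vertices split $K_1\cup\{v_1\}$ or $K_2\cup\{v_2\}$. Hence for at least $r^2L/4-8kL\ge rL$ indices $\ell$, the vertex $w_\ell$ is complete to $K_1$ and anticomplete to $K_2$, while $w'_\ell$ is complete to $K_2$ and anticomplete to $K_1$. This gives the stated property.

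Suppose now that there are no such $L'$ pairs. Then there is $X\subseteq V$ with $|X|<2L'$ such that no two vertices outside $X$ cross. Call $w\in V\setminus X$ \emph{low} if $d_B(w)\le|B|/2$, and \emph{high} otherwise. Let $w_0$ be a low vertex maximizing $d_B$, and let $w_1$ be a high vertex minimizing $d_B$. Put $S_0=B\setminus N(w_0)$ and $S_1=B\cap N(w_1)$, taking $S_i=B$ if $w_i$ does not exist. Both sets have size at least $|B|/2$. Define
\[
Y_0(v)=\{w\in N(v):w\text{ is low}\}\qquad\text{and}\qquad Y_1(v)=\{w\notin N(v):w\text{ is high}\}.
\]
If $w$ is low, then $N(w)\setminus N(w_0)$ has no more vertices in $B$ than $N(w_0)\setminus N(w)$ has. Since $w$ and $w_0$ do not cross, $|S_0\cap N(w)|<\theta|B|$. In the same way, $|S_1\setminus N(w)|<\theta|B|$ if $w$ is high. Thus
\begin{align}\label{Sparse}
|\{v\in S_i:w\in Y_i(v)\}|<\theta|B|\qquad\text{for all }w\in V\text{ and }i\in\{0,1\}.
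\end{align}
For distinct $u\in S_0$ and $v\in S_1$ we have $N(u)\setminus N(v)\subseteq X\cup Y_0(u)\cup Y_1(v)$. By \eqref{Antichain}, one of $Y_0(u)$ and $Y_1(v)$ has size at least $L'$. So for some $i\in\{0,1\}$, the set $S=\{v\in S_i:|Y_i(v)|\ge L'\}$ contains all but at most one vertex of $S_i$. In particular, $|S|-1\ge|B|/4$.

Choose a uniformly random sequence of $2^j<2k$ distinct vertices of $S$, and let $K$ be the set of its terms. Condition on one term $v$. By \eqref{Sparse}, a given $w\in Y_i(v)$ lies in $Y_i(u)$ for some other term $u$ with probability at most $8k\theta$. By Markov's inequality, this happens for more than half of $Y_i(v)$ with probability at most $16k\theta$. Since $32k^2\theta<1$, we can choose $K$ so that, for each $v\in K$, at least $L'/2\ge rL$ vertices lie in $Y_i(v)$ and in no $Y_i(u)$ with $u\in K\setminus\{v\}$.

If $i=0$, these vertices lie in $\Gamma(K,\{v\})$. Then the sets $\{v\}$, $v\in K$, satisfy (A1) and (A2), with coefficients $b(v)-\min_Kb$. If $i=1$, they lie in $\Gamma(K,K\setminus\{v\})$. Then the sets $K\setminus\{v\}$ satisfy (A1) and (A2), with coefficients $\max_Kb-b(v)$. In both cases $K$ is $j$-adjustable, a contradiction.
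\end{proof}

To join two adjustable sets, we need the vertices that adjust one of them not to split the other. We arrange this by a minimax argument, in the spirit of the reweighting method of Chazelle and Welzl \cite{ChW}.

\begin{claim}\label{Double}
For $0\le j\le J$, every $B\subseteq U$ with $|B|\ge r^{363j}$ contains a $j$-adjustable set.
\end{claim}
\begin{proof}
We use induction on $j$. A single vertex is $0$-adjustable, with $\mathcal F=\emptyset$. Let $j\ge1$. We may assume that there are sets $B_1,B_2$ as in Claim \ref{Pair}, and then $|B_i|\ge Pr^{363(j-1)}$.

Let $\mu$ be any $L$-spread measure. By Claim \ref{Cluster2} and (F2), the set $B_i$ has a cluster of size at least $r^{363(j-1)}$. By induction, $B_i$ therefore contains a $(j-1)$-adjustable set $K$ with $\mu(\Sp(K))\le2\eps k$. The $L$-spread measures form a polytope, which is nonempty as $|V|\ge L$, and $\mu(\Sp(K))$ is linear in $\mu$. By von Neumann's minimax theorem, there is a random $(j-1)$-adjustable set $K_i\subseteq B_i$ such that
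\begin{align}\label{Minimax}
\E\,\mu(\Sp(K_i))\le2\eps k\qquad\text{for every $L$-spread measure }\mu.
\end{align}

Choose $K_1$ and $K_2$ independently. Condition on $K_1$, and let $F\in\mathcal F(K_1)$. The uniform measure on $\Gamma(K_1,F)$ is $L$-spread by (A1). So by \eqref{Minimax}, the probability that more than half of the vertices of $\Gamma(K_1,F)$ split $K_2$ is at most $4\eps k$. The same holds with $K_1$ and $K_2$ exchanged. Each family has at most $2k$ members, and $16k^2\eps<1$. Hence we can fix $K_1,K_2$ so that, for $i=1,2$ and every $F\in\mathcal F(K_i)$, at most half of the vertices of $\Gamma(K_i,F)$ split $K_{3-i}$.

Let $K=K_1\cup K_2$, a set of size $2^j$. For each $F\in\mathcal F(K_i)$ we can choose $F^*\in\{F,F\cup K_{3-i}\}$ with
\[
|\Gamma(K,F^*)|\ge|\Gamma(K_i,F)|/4\ge4^{J-j}L.
\]
Let $\mathcal F$ consist of all the sets $F^*$ together with $K_1$ and $K_2$. Then $|\mathcal F|\le2(2^j-2)+2=2^{j+1}-2$, and (A1) holds for $K_1$ and $K_2$ by Claim \ref{Pair}.

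To check (A2), let $b\colon K\to\mathbb Z$. Apply (A2) to the restrictions of $b$ to $K_1$ and $K_2$, and let $\sigma\le2(4^{j-1}-1)\osc_Kb$ be the sum of all the resulting coefficients $n_F$. The function $b-\sum_Fn_F\one_{F^*}$ is constant on $K_1$ and on $K_2$, and its two values differ by at most $\osc_Kb+\sigma$. Subtracting this difference on the set $K_i$ with the larger value makes it constant on $K$. The coefficients used have sum at most $2\sigma+\osc_Kb\le(4^j-1)\osc_Kb$, as required.
\end{proof}

By Claim \ref{Double}, there is a $J$-adjustable set $K\subseteq U$. Apply (A2) to the degree function on $K$. The coefficients satisfy $\sum_Fn_F\le r\Delta\le L-|K|$. So by (A1) we can delete $n_F$ vertices from each of the disjoint sets $\Gamma(K,F)\setminus K$. After this, all $2^J\ge k$ vertices of $K$ have equal degree. Thus $c(G)\le r\Delta\le2L$, and this contradiction proves Lemma \ref{High}.
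\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Upper}]
Let $G$ have order $n\ge M$. We must show that $c(G)\le M^6$, and by Lemma \ref{Finite} we may assume that $n>M^6$. Put $\Delta=4M^2$ and $h=r^{193}\Delta$. The degrees of $G$ are covered by at most $2n/\Delta$ intervals of length $\Delta$. Hence there is a set $W$ of $2M^2$ vertices with $\osc_Wd\le\Delta$. Let $I$ be a maximal subset of $W$ that is $h$-robust on $V$. If $|I|\ge M$, then Lemma \ref{High} gives $c(G)\le2r^{186}\Delta\le M^6$.

Suppose that $|I|\le M-1$. By Lemma \ref{Maximal}, there is a set $D_1$ with $W\subseteq D_1\subseteq V$ such that
\[
|D_1|\le(h+1)|W|\le M^5/4\qquad\text{and}\qquad\rank A[W,V\setminus D_1]\le M-1.
\]
Choose a prime $p$ with $M^5/2\le p\le M^5$. The rows of $A[W,V\setminus D_1]$ are $0$-close to its row space. So Lemma \ref{Modular} gives a set $D_2$ of size at most $(M-1)p$ such that, for $Z=V\setminus(D_1\cup D_2)$, every $d_Z(v)$ with $v\in W$ is a multiple of $p$. Moreover,
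\[
\osc_Wd_Z\le\Delta+|D_1|+|D_2|\le Mp.
\]
Thus $d_Z$ takes at most $M+1$ values on $W$, and it is constant on some $W'\subseteq W$ with $|W'|\ge M$. By Lemma \ref{Finite}, there is $T\subseteq W'$ such that $G[T]$ has $k$ vertices of equal degree. Since $T\cap Z=\emptyset$, these vertices also have equal degree in $G[T\cup Z]$. Therefore $c(G)\le|D_1|+|D_2|\le Mp\le M^6$.

Graphs of order less than $M$ satisfy the condition defining $C(k)$ trivially when $C=M^6$. Hence $C(k)\le M^6$.
\end{proof}

\section{Proof of Theorem \ref{Lower}}
Both constructions start from a blow-up that confines vertices of nearly equal degree to a few blocks, an idea taken from \cite[Section 5]{CSY}. The first one then ensures that, within a block, deleting a vertex is no more useful than deleting one edge. It is remarked in \cite{CSY} that the edge version of the problem has quadratic order.

\begin{proof}[\bf Proof of Theorem \ref{Lower}]
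Let $t$ be a positive integer, and let $m$ be even and large in terms of $t$ and $k$. Take disjoint \emph{blocks} $X_1,\ldots,X_m,Y_1,\ldots,Y_m$, each consisting of $t$ vertices labeled $1,\ldots,t$. Form $G_0$ by joining all of $X_i$ to all of $Y_j$ whenever $i+j>m$. Every vertex of $X_i\cup Y_i$ has degree $it$ in $G_0$, and vertices of the same block have the same neighbors. In each part we modify $G_0$ so that deleting fewer than $t$ vertices cannot leave $k$ equal degrees. Since the order exceeds $t+k$, this gives the lower bound $t$.

For the first inequality, put $\ell=\lceil k/4\rceil$ and $t=\binom{\ell}{2}$. For each label $a$, add an $(a-1)$-regular graph on the $m$ vertices labeled $a$ in $\bigcup_iX_i$, and another on those in $\bigcup_iY_i$. Call the added edges \emph{new}. The vertex labeled $a$ in $X_i$ or $Y_i$ now has degree $it+a-1$, and each vertex sends at most one new edge to each block.

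Suppose that $k$ vertices have equal degree after a set $D$ with $|D|<t$ is deleted. Their original degrees differ by less than $t$, so they lie in at most four blocks, and $\ell$ of them lie in one block. These $\ell$ vertices have distinct original degrees and lose equally many edges of $G_0$. So they lose distinct numbers of new edges, and hence at least $\binom{\ell}{2}=t$ new edges in total. Each vertex of $D$ accounts for at most one of these edges, a contradiction.

For the second inequality, put $\ell=\lceil(k-1)/4\rceil$ and $t=2^{\ell-1}-1$, and give each edge of $G_0$ weight $2$. For each label $a$, add $n_a=2^{t-a}-1$ pairs of \emph{extra} vertices of \emph{type} $a$. For each pair, divide the $2m$ blocks between its two members. An extra vertex of type $a$ is joined to the vertex labeled $b$ in each of its blocks with weight
\[
0\ \text{ if }b<a,\qquad 2\ \text{ if }b=a,\qquad 1\ \text{ if }b>a.
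\]
All remaining weights are $0$. If the members of a pair of type $a$ receive $s$ and $2m-s$ blocks, their degrees are $s(t-a+2)$ and $(2m-s)(t-a+2)$. The number of pairs does not depend on $m$. So for large $m$ we can choose the divisions one at a time in such a way that the degrees of any two extra vertices differ by more than $2t$. Whatever the divisions, the vertex labeled $b$ in $X_i$ or $Y_i$ has degree
\[
2it+2n_b+\sum_{a<b}n_a=2it+2^t-1-b.
\]

Suppose that $k$ vertices have equal degree after a set $D$ with $|D|<t$ is deleted. Their original degrees differ by less than $2t$. So at most one of them is extra, and the others lie in at most four blocks. Some block thus contains $\ell$ of them, say with labels $b_1<\cdots<b_\ell$. Let $s_a$ be the number of extra vertices of type $a$ in $D$ to which this block was given. Apart from a term common to the whole block, the vertex labeled $b$ loses weight $2s_b+\sum_{a<b}s_a$. The vertex labeled $b_j$ must lose more than the vertex labeled $b_{j+1}$, which forces $s_{b_j}\ge2s_{b_{j+1}}+1$ for $1\le j<\ell$. Hence $|D|\ge s_{b_1}\ge2^{\ell-1}-1=t$, a contradiction.
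\end{proof}

\section{Concluding remarks}
Theorems \ref{Upper} and \ref{Lower} give $\Omega(k^2)\le C(k)\le k^{O(\log k)}$. The gap in Problem \ref{Prob} is therefore no longer exponential, but the order of growth of $C(k)$ remains open, as do its exact values for $k\ge4$. The logarithm in the exponent comes only from the two doubling arguments, in Lemma \ref{Finite} and Claim \ref{Double}. Each has $O(\log k)$ steps and loses a polynomial factor per step.

\begin{prob}
Is $C(k)$, or at least $g(k)$, bounded by a polynomial in $k$?
\end{prob}

One may also require the repeated degree to be the maximum degree of the remaining graph. Liu and Zeng \cite{LZ2} recently proved that $O_k(\sqrt{\Delta(G)})$ deletions then suffice for every graph $G$ of order at least the Ramsey number $R(k,k)$, where $\Delta(G)$ is the maximum degree of $G$. Our argument does not control which degree is repeated, and it would be interesting to know whether a quasipolynomial order is enough in that setting too.

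\begin{thebibliography}{99}
\bibitem{CSY} Y. Caro, A. Shapira and R. Yuster, Forcing $k$-repetitions in degree sequences, Electron. J. Combin. 21(1) (2014) P1.24.
\bibitem{CW} Y. Caro and D. B. West, Repetition number of graphs, Electron. J. Combin. 16 (2009) R7.
\bibitem{CY} Y. Caro and R. Yuster, Induced subgraphs with many repeated degrees, arXiv:1811.07221.
\bibitem{ChW} B. Chazelle and E. Welzl, Quasi-optimal range searching in spaces of finite VC-dimension, Discrete Comput. Geom. 4 (1989) 467--489.
\bibitem{EH} P. Erd\H{o}s and A. Hajnal, Ramsey-type theorems, Discrete Appl. Math. 25 (1989) 37--52.
\bibitem{FPS} J. Fox, J. Pach and A. Suk, Erd\H{o}s--Hajnal conjecture for graphs with bounded VC-dimension, Discrete Comput. Geom. 61 (2019) 809--829.
\bibitem{LZ} Z. Liu and Q. Zeng, Equating three degrees of graphs, Electron. J. Combin. 33(2) (2026) P2.4.
\bibitem{LZ2} Z. Liu and Q. Zeng, Large induced subgraphs with $k$ vertices of maximum degree, arXiv:2609.01681.
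\bibitem{Ols} J. E. Olson, A combinatorial problem on finite Abelian groups, I, J. Number Theory 1 (1969) 8--10.
\end{thebibliography}

\end{document}
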